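\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bx}{\cB\langle\X\rangle}
\newcommand{\Sb}{\Sigma_{\cB}}
\newcommand{\Sbd}{\Sigma_{\cB:\cD}}
\newcommand{\crho}{{}^c\!\rho}
\newcommand{\CR}{{}^c\!R}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nilp}{\operatorname{Nilp}}

\title[Gram matrices and the free L\'evy--Hin\v cin formula]{Gram Matrices and the Non-Commutative Free L\'evy--Hin\v cin Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper gives a short proof of the L\'evy--Hin\v cin formula of Popa and Vinnikov for operator-valued free and c-free infinitely divisible distributions. The Fock module constructions are replaced by one identity for the covariance of two monomials and an induction on their length.
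\end{abstract}

\maketitle

\section{Introduction and notations}

The subject of this paper is an elementary proof of the L\'evy--Hin\v cin formula in operator-valued free and conditionally free (c-free) probability.

For real measures, infinite divisibility is characterized in \cite{BV} for the free convolution, and in \cite{Kr}, \cite{Wa} for the c-free convolution of \cite{BLS}. The operator-valued theory starts with Speicher \cite{Sp}. Popa and Vinnikov \cite[Theorem 5.10]{PV} described the $R$- and $\CR$-transforms of all infinitely divisible distributions over a C$^\ast$-algebra. The difficult part is sufficiency: the only candidate for an $N$-th convolution root is given by its cumulants, and it has to be shown positive. The proofs known to us take this positivity from an operator model. In \cite{PV}, as in the scalar case (\cite{GSS}, \cite[Lecture 13]{NS}), one builds a full Fock module and computes the cumulants of a sum of creation, annihilation and preservation operators. The c-free case then needs a larger module and a second computation. Other models are given in \cite[Section 7]{ABFN}, while \cite[Section 9]{JL} combines the boolean model with products of Hilbert modules and a limit theorem.

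Here positivity is read off the moment-cumulant relation. In a non-crossing partition of the letters of $u^\ast v$, at most one outer block meets both $u^\ast$ and $v$. Sorting by this block expresses a Gram matrix of monomials through a Gram matrix of shorter ones (Lemma \ref{cut}), and an induction settles the free and c-free cases together. No module or operator is constructed, and the positivity of free or c-free products is not used.

Several ingredients are borrowed. Equations \eqref{mom} and \eqref{cum} are the known relations between moments, boolean and c-free cumulants (see \cite{BN}, \cite{An}, \cite{EP}), and Proposition \ref{nec} is the usual limit argument. The closest relative of the induction step is Anshelevich's scalar result \cite[Theorem 6]{An}, which takes the second functional to be positive from the start and is proved with an operator model. Factoring a positive matrix over $\cB$ and absorbing the factors is the standard device for interior tensor products (\cite[Chapter 4]{La}; see also \cite[Section 3.5]{Sp}). Indeed, iterating Lemma \ref{cut} would rebuild the Fock inner product; our point is that a single step is enough.

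The paper has three sections. The rest of this one fixes the notations. Section 2 characterizes infinite divisibility through cumulants and contains the new argument. Section 3 passes to the transforms, estimates the growth of the cumulants and concludes with the L\'evy--Hin\v cin formula, Theorem \ref{main}. The additivity of cumulants, which \cite{PV} quotes from the literature, is proved in an appendix for completeness.

We fix a unital inclusion of C$^\ast$-algebras $\cB\subseteq\cD$. Let $\bx$ be the $\ast$-algebra of non-commutative polynomials over $\cB$ in a selfadjoint variable $\X$, and $\bx_0$ the ideal of those with no constant term. A \emph{word} is a monomial $w=b_0\X b_1\cdots\X b_n$ with $b_i\in\cB$. Its \emph{letters} are the occurrences of $\X$, and its \emph{length} is $|w|=n\geq0$. Any set of $k$ letters of $w$ splits it as $w=w_0\X w_1\cdots\X w_k$, where the $w_i$ are words.

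A $\mathbb{C}$-linear map $\sigma:\bx\to\cD$ is \emph{completely positive} if all its Gram matrices are positive:
\begin{equation}\label{cp}
\bigl[\sigma(f_i^\ast f_j)\bigr]_{i,j=1}^m\geq0\quad\text{in }M_m(\cD),\qquad f_1,\dots,f_m\in\bx .
\end{equation}
Since polynomials are sums of words, it is enough to check \eqref{cp} on words. The Gram matrix of $1,f$ shows that such a map is \emph{selfadjoint}, that is $\sigma(f^\ast)=\sigma(f)^\ast$. We call $\sigma$ \emph{exponentially bounded} if, for some $L>0$,
\begin{equation}\label{exp}
\|\sigma(\X b_1\X\cdots b_{n-1}\X)\|\leq L^n\|b_1\|\cdots\|b_{n-1}\|,\qquad n\geq1,\ b_i\in\cB .
\end{equation}

As in \cite{PV}, $\Sbd$ is the set of unital completely positive $\cB$-bimodule maps $\bx\to\cD$, and $\Sb=\Sigma_{\cB:\cB}$. Their exponentially bounded elements form $\Sbd^0$ and $\Sb^0$. Every positive conditional expectation $\bx\to\cB$ belongs to $\Sb$, because $[a_{ij}]\in M_m(\cB)$ is positive as soon as $\sum b_i^\ast a_{ij}b_j\geq0$ for all $b_i\in\cB$ (\cite[Lemma IV.3.2]{Ta}).

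\section{Infinite divisibility: the free and c-free cases}

\subsection{Preliminaries}

By a \emph{pair} $(\mu,\nu)$ we mean unital $\cB$-bimodule maps $\mu:\bx\to\cD$ and $\nu:\bx\to\cB$, not necessarily positive.

\begin{defn}\label{cfree}
Let $\cA$ be an algebra containing $\cB$ unitally, and let $\theta:\cA\to\cD$, $\varphi:\cA\to\cB$ be unital $\cB$-bimodule maps. The \emph{distribution} of $Y\in\cA$ is the pair $f\mapsto\theta(f(Y))$, $f\mapsto\varphi(f(Y))$. Elements $X_1,\dots,X_N$ are \emph{c-free} if
\[
\varphi(a_1\cdots a_k)=0,\qquad\theta(a_1\cdots a_k)=\theta(a_1)\cdots\theta(a_k)
\]
whenever $a_j\in\cB\langle X_{i_j}\rangle$, $\varphi(a_j)=0$ and $i_j\neq i_{j+1}$. The distribution of $X_1+\dots+X_N$ is then the \emph{c-free convolution} of the distributions of the $X_i$. The case $\theta=\varphi$ gives freeness and the free convolution $\boxplus$.

An element of $\Sbd\times\Sb$ is \emph{c-free infinitely divisible} if, for every $N$, it is the $N$-th c-free convolution power of an element of $\Sbd\times\Sb$. The $\boxplus$-infinitely divisible elements of $\Sb$ are defined in the same way.
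\end{defn}

\begin{defn}\label{cumulants}
The \emph{boolean} and \emph{c-free cumulants} of a pair $(\mu,\nu)$ are the $\cB$-bimodule maps $\beta$ and $\crho=\crho_{\mu,\nu}$ from $\bx_0$ to $\cD$ determined by $\crho(\X)=\beta(\X)$ and
\begin{align}
\mu(w)&=\sum_{w=u_1\cdots u_r}\beta(u_1)\cdots\beta(u_r),\qquad |w|\geq1,\label{mom}\\
\beta(\X w\X)&=\sum_{w=w_0\X w_1\cdots\X w_k}\crho\bigl(\X\nu(w_0)\X\nu(w_1)\cdots\X\nu(w_k)\X\bigr).\label{cum}
\end{align}
The first sum is over the $2^{|w|-1}$ ways of cutting $w$ into words of positive length; the coefficient at a cut may go to either side. The second is over the $2^{|w|}$ sets of letters of $w$. The \emph{free cumulants} of $\nu$ are $\rho_\nu=\crho_{\nu,\nu}$. We also put
\[
\sigma_{\mu,\nu}(f)=\crho_{\mu,\nu}(\X f\X),\qquad\sigma_\nu=\sigma_{\nu,\nu}.
\]
\end{defn}

These are the cumulants of \cite{PV}. Separating the last factor in \eqref{mom} and expanding it by \eqref{cum} gives the c-free recurrence used there. Separating the first factor, for $\mu=\nu$, gives the free one.

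The equations can be solved in either direction by induction on length. Thus any two bimodule maps $\bx_0\to\cD$ and $\bx_0\to\cB$ are the cumulants $\crho_{\mu,\nu}$ and $\rho_\nu$ of exactly one pair: one finds first $\nu$, then $\mu$. The following algebraic fact is standard (see \cite{Sp}, \cite{Ml}, \cite{Po}, or the appendix).

\begin{prop}\label{add}
Both $\crho_{\mu,\nu}$ and $\rho_\nu$ are additive under c-free convolution. In particular, $\rho_\nu$ is additive under $\boxplus$.
\end{prop}

\subsection{Cumulants and infinite divisibility}

\begin{remark}\label{roots}
For $t>0$, let $(\mu_t,\nu_t)$ be the pair with cumulants $t\,\crho_{\mu,\nu}$ and $t\rho_\nu$. By Proposition \ref{add}, $(\mu_{1/N},\nu_{1/N})$ is the unique pair whose $N$-th convolution power is $(\mu,\nu)$. So $\nu$ is $\boxplus$-infinitely divisible exactly when all $\nu_{1/N}$ are completely positive, and $(\mu,\nu)$ is c-free infinitely divisible exactly when all $\mu_{1/N}$ and $\nu_{1/N}$ are. Note that $\mu_t=\nu_t$ if $\mu=\nu$.
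\end{remark}

\begin{prop}\label{nec}
If $\mu_{1/N}$ is completely positive for every $N$, then so is $\sigma_{\mu,\nu}$.
\end{prop}

\begin{proof}
By induction on length, the moments and boolean cumulants of $\nu_t$ and $\mu_t$ on words of positive length are polynomials in $t$ without constant term. Hence, modulo $t^2$, only the term $r=1$ remains in \eqref{mom}, and only the set of all letters remains in \eqref{cum}. So $\mu_t(w)=t\,\crho_{\mu,\nu}(w)+O(t^2)$ for $|w|\geq1$, and
\[
\bigl[\sigma_{\mu,\nu}(f_i^\ast f_j)\bigr]=\lim_{N\to\infty}N\bigl[\mu_{1/N}\bigl((f_i\X)^\ast(f_j\X)\bigr)\bigr]\geq0.\qedhere
\]
\end{proof}

The converse rests on the following identity.

\begin{lemma}\label{cut}
Let $(\mu,\nu)$ be a pair of selfadjoint maps. For a non-empty set $S$ of letters of a word $u$, with splitting $u=u_0\X u_1\cdots\X u_k$, put
\[
h_S=u_0,\qquad g_S=\X\nu(u_1)\cdots\X\nu(u_{k-1}),\qquad d_S=\mu(u_k),
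\]
where $g_S=1$ if $k=1$. Then $|h_S|<|u|$ and, for all words $u,v$,
\begin{equation}\label{key}
\mu(u^\ast v)=\mu(u)^\ast\mu(v)+\sum_{S,T}d_S^\ast\,\sigma_{\mu,\nu}\bigl(g_S^\ast\,\nu(h_S^\ast h_T)\,g_T\bigr)\,d_T,
\end{equation}
where $S$ and $T$ run over the non-empty sets of letters of $u$ and of $v$, respectively.
\end{lemma}

\begin{proof}
If $u$ or $v$ has length $0$, this is the bimodule property. Otherwise, apply \eqref{mom} to $u^\ast v$. The terms with a cut between $u^\ast$ and $v$ add up to $\mu(u)^\ast\mu(v)$. In every other term, exactly one piece contains letters of both $u^\ast$ and $v$. Fixing this piece and summing over the cuts on either side of it gives
\[
\mu(u^\ast v)=\mu(u)^\ast\mu(v)+\sum_{\substack{u=u'\X u''\\ v=v'\X v''}}\mu(u'')^\ast\,\beta\bigl(\X(u')^\ast v'\X\bigr)\,\mu(v'').
\]
Now expand $\beta$ by \eqref{cum}, that is, choose any further letters in $u'$ and in $v'$. Together with the two letters already chosen they form non-empty sets $S$ and $T$. Each $(S,T)$ arises exactly once, since the letters chosen first are the last ones of $S$ and of $T$. If the splittings are $u=u_0\X\cdots\X u_k$ and $v=v_0\X\cdots\X v_l$, the corresponding term is
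\[
\mu(u_k)^\ast\,\crho\bigl(\X\,\underbrace{\nu(u_{k-1})^\ast\X\cdots\nu(u_1)^\ast\X}_{g_S^\ast}\;\nu(u_0^\ast v_0)\;\underbrace{\X\nu(v_1)\cdots\X\nu(v_{l-1})}_{g_T}\,\X\bigr)\,\mu(v_l),
\]
as in \eqref{key}.
\end{proof}

\begin{thm}\label{char}
An element $\nu\in\Sb$ is $\boxplus$-infinitely divisible if and only if $\sigma_\nu$ is completely positive. A pair $(\mu,\nu)\in\Sbd\times\Sb$ is c-free infinitely divisible if and only if $\sigma_\nu$ and $\sigma_{\mu,\nu}$ are completely positive.
\end{thm}

\begin{proof}
By Remark \ref{roots}, the first assertion is the case $\mu=\nu$ of the second. Necessity is Proposition \ref{nec}, applied to $(\nu,\nu)$ and to $(\mu,\nu)$.

Conversely, let $\sigma_\nu$ and $\sigma_{\mu,\nu}$ be completely positive, and fix $t>0$. These two maps and the elements $\nu(\X)$, $\mu(\X)$ are selfadjoint, hence so are $\rho_\nu$ and $\crho_{\mu,\nu}$. As \eqref{mom} and \eqref{cum} are symmetric under taking adjoints, $\nu_t$ and $\mu_t$ are selfadjoint too. We claim that, for each $n\geq0$,
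\begin{quote}
if the Gram matrices of $\nu_t$ on words of length $<n$ are positive, then so are the Gram matrices of $\mu_t$ on words of length $\leq n$.
\end{quote}

Take words $w_1,\dots,w_m$ of length $\leq n$. Let $\cS_i$ be the family of non-empty sets of letters of $w_i$, and $\cS$ the disjoint union of the $\cS_i$. Define $h_S,g_S,d_S$ for the pair $(\mu_t,\nu_t)$. Since $|h_S|<n$, the matrix $[\nu_t(h_S^\ast h_T)]_{S,T\in\cS}$ is positive, so it equals $a^\ast a$ for a matrix $a=[a_{rS}]$ over $\cB$. Then \eqref{key} reads
\[
\mu_t(w_i^\ast w_j)=\mu_t(w_i)^\ast\mu_t(w_j)+t\sum_r\ \sum_{S\in\cS_i,\,T\in\cS_j}d_S^\ast\,\sigma_{\mu,\nu}\bigl((a_{rS}g_S)^\ast(a_{rT}g_T)\bigr)\,d_T .
\]
The matrix $[\mu_t(w_i)^\ast\mu_t(w_j)]$ is positive. For each $r$, the inner sum is the $(i,j)$ entry of $\Delta^\ast G_r\Delta$, where $G_r\geq0$ is a Gram matrix of $\sigma_{\mu,\nu}$, and $\Delta_{Sj}$ is $d_S$ for $S\in\cS_j$ and $0$ otherwise. This proves the claim.

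For the pair $(\nu,\nu)$, the claim shows by induction on $n$ that $\nu_t$ is completely positive; its hypothesis is void for $n=0$. For the pair $(\mu,\nu)$, it then shows that $\mu_t$ is completely positive. Remark \ref{roots} completes the proof.
\end{proof}

\section{The $R$- and $\CR$-transforms and the L\'evy--Hin\v cin formula}

\subsection{The non-commutative transforms}\label{transforms}

Let $\Nilp(\cB)$ be the set of square matrices over $\cB$, of all sizes, that are nilpotent over the tensor algebra of $\cB$. It contains the strictly upper triangular matrices. A tilde means that a map is applied entrywise, and $\one$ is the identity matrix. For $b\in\Nilp(\cB)$ the following sums are finite:
\[
M_\mu(b)=\sum_{n\geq0}\widetilde\mu\bigl((\X b)^n\bigr),\qquad
\CR_{\mu,\nu}(b)=\sum_{n\geq1}\widetilde{\crho_{\mu,\nu}}\bigl((\X b)^n\bigr),\qquad R_\nu=\CR_{\nu,\nu}.
\]
The transforms determine the cumulants. Indeed, if $b\in M_{n+1}(\cB)$ has $b_1,\dots,b_n$ on the first superdiagonal and zeros elsewhere, then
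\begin{equation}\label{corner}
\CR_{\mu,\nu}(b)_{1,n+1}=\crho_{\mu,\nu}(\X b_1\cdots\X b_n).
\end{equation}

Let $b$ be strictly upper triangular, and put $c=bM_\nu(b)$ and $B=\sum_{n\geq1}\widetilde\beta((\X b)^n)$. Summing \eqref{mom} gives $M_\mu(b)=(\one-B)^{-1}$, and summing \eqref{cum} gives $B=\sum_{k\geq0}\widetilde{\crho}(\X(c\X)^k)\,b$. Multiplying by $M_\nu(b)$ on the right, we get the usual functional equations
\begin{equation}\label{fe}
\CR_{\mu,\nu}(c)=\bigl(\one-M_\mu(b)^{-1}\bigr)M_\nu(b),\qquad R_\nu(c)=M_\nu(b)-\one .
\end{equation}
The growth of the cumulants now follows from an inverse function estimate of a familiar kind (compare \cite{Ha}, \cite{Aa}).

\begin{lemma}\label{growth}
Let $(\mu,\nu)$ be a pair.

\emph{(i)} Every strictly upper triangular $c$ over $\cB$ equals $bM_\nu(b)$ for some strictly upper triangular $b$.

\emph{(ii)} If $\mu$ and $\nu$ satisfy \eqref{exp} with the constant $L$, then
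\[
\|\crho_{\mu,\nu}(\X b_1\cdots\X b_n)\|\leq\tfrac32(6L)^n\|b_1\|\cdots\|b_n\| .
\]
\end{lemma}

\begin{proof}
(i) Put $\Phi(b)=c-b(M_\nu(b)-\one)$. The $j$-th superdiagonal of $\Phi(b)$ depends only on the first $j-1$ superdiagonals of $b$. So the iterates $\Phi^k(0)$ become constant, and their final value is the required $b$.

(ii) Use the submultiplicative norm $\|a\|_{\mathrm r}=\max_i\sum_j\|a_{ij}\|$ on matrices. By \eqref{exp}, $\|\widetilde\mu((\X b)^k)\|_{\mathrm r}\leq(L\|b\|_{\mathrm r})^k$, and likewise for $\nu$. Hence $\|b\|_{\mathrm r}\leq1/(3L)$ implies
\[
\|M_\mu(b)-\one\|_{\mathrm r}\leq\tfrac12,\qquad\|M_\nu(b)-\one\|_{\mathrm r}\leq\tfrac12 .
\]
If $\|c\|_{\mathrm r}\leq1/(6L)$, then $\Phi$ preserves the ball $\|b\|_{\mathrm r}\leq1/(3L)$, which therefore contains the $b$ found in (i). The geometric series gives $\|\one-M_\mu(b)^{-1}\|_{\mathrm r}\leq1$, so $\|\CR_{\mu,\nu}(c)\|_{\mathrm r}\leq\frac32$ by \eqref{fe}. Now scale the $b_i$ to norm $1/(6L)$ and apply \eqref{corner}.
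\end{proof}

\subsection{Main result}

\begin{thm}[Popa--Vinnikov]\label{main}
\emph{(i)} An element $\nu\in\Sb$ is $\boxplus$-infinitely divisible if and only if there are a selfadjoint $\alpha\in\cB$ and a completely positive $\mathbb{C}$-linear map $\sigma:\bx\to\cB$ with
\[
R_\nu(b)=\Bigl[\alpha\one+\widetilde\sigma\bigl(b(\one-\X b)^{-1}\bigr)\Bigr]b,\qquad b\in\Nilp(\cB).
\]

\emph{(ii)} A pair $(\mu,\nu)\in\Sbd\times\Sb$ is c-free infinitely divisible if and only if $\nu$ is $\boxplus$-infinitely divisible and there are a selfadjoint $\alpha\in\cD$ and a completely positive $\mathbb{C}$-linear map $\sigma:\bx\to\cD$ with
\begin{equation}\label{LH}
\CR_{\mu,\nu}(b)=\Bigl[\alpha\one+\widetilde\sigma\bigl(b(\one-\X b)^{-1}\bigr)\Bigr]b,\qquad b\in\Nilp(\cB).
\end{equation}

If $\nu\in\Sb^0$ in \emph{(i)}, or $(\mu,\nu)\in\Sbd^0\times\Sb^0$ in \emph{(ii)}, then $\sigma$ is exponentially bounded.
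\end{thm}

\begin{proof}
We have $b(\one-\X b)^{-1}=\sum_{k\geq0}b(\X b)^k$ and $(\X b)^{k+2}=\X\cdot b(\X b)^k\cdot\X b$. So every pair satisfies \eqref{LH} with $\alpha=\mu(\X)$ and $\sigma=\sigma_{\mu,\nu}$. By \eqref{corner} with $b_n=1$, no other $\alpha$ and linear $\sigma$ do. Since $\mu(\X)$ is selfadjoint for $\mu\in\Sbd$, both (ii) and (with $\mu=\nu$) (i) are restatements of Theorem \ref{char}. In the bounded case, Lemma \ref{growth}(ii) gives
\begin{equation}\label{bound}
\|\sigma(b_0\X b_1\cdots\X b_n)\|\leq\tfrac32(6L)^{n+2}\|b_0\|\cdots\|b_n\|,
\end{equation}
which implies \eqref{exp} with a larger constant.
\end{proof}

\begin{remark}
In the arXiv version of \cite{PV}, part (ii) is printed with $\alpha\in\cB$. As $\alpha=\mu(\X)$ is forced, and is also the value found there, this has to be read as $\alpha\in\cD$.
\end{remark}

\begin{remark}
In the bounded case the formulas also hold on the non-commutative ball $\|b\|<1/K$, where $K=6L$. The two sides agree term by term, so only convergence needs checking, and a standard argument gives it. For a state $\omega$ of $M_m(\cD)$ and $f\in M_m(\bx)$, put $\|f\|_\omega=\omega(\widetilde\sigma(f^\ast f))^{1/2}$. Positivity gives $\|bf\|_\omega\leq\|b\|\,\|f\|_\omega$ for $b\in M_m(\cB)$. Repeated use of the Cauchy--Schwarz inequality gives $\|\X f\|_\omega^{p}\leq\|\X^{p}f\|_\omega\|f\|_\omega^{p-1}$ for $p=2^k$. By \eqref{bound}, $\|\X^pf\|_\omega=O(K^p)$, hence $\|\X f\|_\omega\leq K\|f\|_\omega$. Since $\|d\|\leq2\sup_\omega|\omega(d)|$ in $M_m(\cD)$, we obtain, for all $m$ and $b_i\in M_m(\cB)$,
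\[
\|\widetilde\sigma(b_0\X b_1\cdots\X b_n)\|\leq2\|\sigma(1)\|\,K^n\|b_0\|\cdots\|b_n\| .
\]
\end{remark}

\appendix
\section{Additivity of the cumulants}

We prove Proposition \ref{add} by the resolvent method of \cite{Ha}, \cite{Le}, \cite{Aa}, using only \eqref{corner}, \eqref{fe} and Lemma \ref{growth}(i). Fix a strictly upper triangular $c$ over $\cB$.

Let $Y\in\cA$ have distribution $(\mu,\nu)$. For a strictly upper triangular $r$ over $\cB$, put $b=c(\one+r)^{-1}$ and
\[
W=(\one+r-Yc)^{-1}=(\one+r)^{-1}(\one-Yb)^{-1}.
\]
Then $\widetilde\varphi(W)=\one$ means $M_\nu(b)=\one+r$. This gives $c=bM_\nu(b)$, so $r=R_\nu(c)$ by \eqref{fe}. Conversely, let $r=R_\nu(c)$ and write $c=b'M_\nu(b')$. Then $M_\nu(b')=\one+r$ by \eqref{fe}, so $b'=b$ and $\widetilde\varphi(W)=\one$. In that case $\widetilde\theta(W)=M_\nu(b)^{-1}M_\mu(b)$. Using \eqref{fe} once more, we conclude that
\begin{equation}\label{res}
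\widetilde\varphi(W)=\one\iff r=R_\nu(c),\quad\text{and then}\quad\widetilde\theta(W)=\bigl(\one+r-\CR_{\mu,\nu}(c)\bigr)^{-1}.
\end{equation}

Now let $X_1,\dots,X_N$ be c-free, with distributions $(\mu_i,\nu_i)$. Put
\[
r_i=R_{\nu_i}(c),\qquad s_i=\CR_{\mu_i,\nu_i}(c),\qquad y_i=X_ic-r_i,\qquad a_i=\sum_{n\geq1}y_i^n .
\]
By \eqref{res}, $\widetilde\varphi(a_i)=0$ and $\widetilde\theta(a_i)=\sum_{n\geq1}(s_i-r_i)^n$. Take $Y=\sum X_i$ and $r=\sum r_i$. Grouping equal neighbours in the finite geometric series gives
\[
W=\Bigl(\one-\sum_i y_i\Bigr)^{-1}=\one+\sum_{k\geq1}\ \sum_{i_1\neq i_2,\,\dots,\,i_{k-1}\neq i_k}a_{i_1}\cdots a_{i_k}.
\]
By c-freeness, applied entrywise, $\widetilde\varphi(W)=\one$, and $\widetilde\theta(W)$ is the same sum with $\widetilde\theta(a_i)$ in place of $a_i$. Undoing the grouping, $\widetilde\theta(W)=\bigl(\one-\sum(s_i-r_i)\bigr)^{-1}$. By \eqref{res}, the distribution $(\mu,\nu)$ of $Y$ satisfies $R_\nu(c)=\sum r_i$ and $\CR_{\mu,\nu}(c)=\sum s_i$. The additivity of the cumulants follows from \eqref{corner}.\qed

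\end{document}
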